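# Connected Vertex Cover in time $2^{k-\Omega(\sqrt k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 2012 the best known running time for Connected Vertex Cover with solution size $k$ has been $2^k n^{O(1)}$. We give a deterministic polynomial-space algorithm running in time $2^{k-\Omega(k/\log n)}n^{O(1)}$, and hence in time $2^{k-\Omega(\sqrt k)}n^{O(1)}$ on all graphs. With exponential space, the same bounds hold for arbitrary real weights and for counting. We do not lower the base 2. We prove that it can be lowered if and only if it can be lowered for Set Cover with sets of unbounded size, or equivalently for Steiner Tree.

## 1. Introduction

A *connected vertex cover* of a graph $G=(V,E)$ is a set $X\subseteq V$ that meets every edge and induces a connected subgraph. Given $k$, a *solution* is a connected vertex cover of size at most $k$. We write $n=|V|$ and $m=|E|$, and assume $n\ge2$ and $1\le k\le n$. Logarithms are binary.

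### Previous results

Guo, Niedermeier and Wernicke [11] gave a $6^kn^{O(1)}$ algorithm. After several improvements, Cygan et al. [6] obtained randomized time $2^kn^{O(1)}$. Cygan [4] achieved this bound deterministically in polynomial space, also for polynomially bounded integer weights. He also solved the real-weighted and counting versions in time $O(2^kk(n+m))$ and exponential space. Koana and Kumabe [13], writing in December 2026, list $2^kn^{O(1)}$ as the fastest known bound even for randomized algorithms.

The evidence for optimality of the base 2 rested on the Strong Exponential Time Hypothesis and the Set Cover Conjecture [5]. Refutations of both were announced in 2026 [1, 3, 14, 18]. The new Set Cover algorithms handle sets of at most logarithmic size, whereas Connected Vertex Cover encodes Set Cover with arbitrary sets. These developments have given $2^{o(n)}$-time algorithms for Connected Vertex Cover [12, 15]. In terms of $k$, however, time $2^{o(k)}n^{O(1)}$ is equivalent to $\mathrm{FPT}=\mathrm{W}[1]$ [13, 15]. Our proofs use none of the 2026 results.

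### New results

**Theorem 1.** There is a constant $c>0$ for which the following can be done deterministically.

1. Find a solution, or report that none exists, in time $2^{k-ck/\log n}\,n^{O(1)}$ and polynomial space. The same bounds hold for finding a minimum-weight solution under polynomially bounded positive integer weights.
2. Find a minimum-weight solution under arbitrary positive real weights in time $2^{k-ck/\log n}\,k^{O(1)}(n+m)$.
3. Count the solutions in time $2^{k-ck/\log n}\,k^{O(1)}(n+m)$.

In parts 2 and 3, arithmetic operations have unit cost, as in [4].

For every $a>0$ we have $ck/\log n+a\log n\ge2\sqrt{ack}$, so
$$2^{k-ck/\log n}\le 2^{k-2\sqrt{ack}}\,n^a .$$

**Corollary 2.** For every constant $C$, all the problems in Theorem 1 can be solved in time $2^{k-C\sqrt k}n^{O_C(1)}$, those of part 1 in polynomial space. For every $\varepsilon>0$, they can also be solved in time $2^{k-\Omega_\varepsilon(\sqrt k)}(n+m)^{1+\varepsilon}$.

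Thus the dependence on $k$ in all three theorems of [4] improves by a superpolynomial factor. For $n=k^{O(1)}$ the saving is $2^{\Omega(k/\log k)}$. The constant $c$ is very small, and we have not optimized it.

The second theorem identifies what is needed to lower the base.

**Theorem 3.** The following are equivalent.

- (a) For some $\varepsilon>0$, Connected Vertex Cover is solvable in time $(2-\varepsilon)^kn^{O(1)}$.
- (b) For some $\varepsilon>0$, Set Cover with $N$ elements and $M$ sets is solvable in time $(2-\varepsilon)^N(N+M)^{O(1)}$.
- (c) For some $\varepsilon>0$, unweighted Steiner Tree with $\tau$ terminals is solvable in time $(2-\varepsilon)^\tau n^{O(1)}$.

Koana and Kumabe [13, Section 4] ask for such an equivalence among these three problems and Directed $k$-Path. Theorem 3 answers their question for three of the four. The implication (a)⇒(b) is essentially from [5]. The main new implication is (c)⇒(a).

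### Approach

Cygan's algorithm starts from a connected vertex cover $Z$ and guesses which of its vertices belong to the solution. Each guess leaves a Steiner instance with some number $\tau$ of terminals. A spanning-tree argument gives $\sum2^\tau=O(2^k)$.

We keep this framework, but guess adaptively and leave certain vertices undecided. We obtain only $(2-\Omega(1))^k$ instances, and they satisfy the stronger inequality
$$\sum 2^\tau\lambda^b=O(2^k).$$
Here $\lambda>1$ is a constant and $b$ is the remaining budget of an instance. Instances with large $b$ are therefore cheap in total, and instances with small $b$ can be solved by exhaustive search.

The analysis is in the style of measure and conquer [9]. That large solutions can give a saving is known for Set Cover, by a different method [17].

## 2. The decomposition theorem

Edgeless graphs are trivial. In any other graph, isolated vertices belong to no solution, and two components with edges rule out all solutions. We therefore assume that $G$ is connected.

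An *instance* is a pair $(F,Q)$ of disjoint vertex sets with $F\neq\emptyset$ such that every neighbor of a vertex of $Q$ lies in $F$. Its solutions are the solutions $X$ with $F\subseteq X$ and $X\cap Q=\emptyset$. Its *terminals* are the components of $G[F]$, and $\tau$ is their number. Its *budget* is $b=k-|F|$. Its *residual graph* is $H=G-F-Q$.

An instance is *simple* if:

- $b\ge0$ and $H$ has maximum degree at most one;
- every vertex of $H$ has a neighbor in $F$;
- every edge of $H$ can be written as $uy$, where $u$ is adjacent to exactly one terminal.

**Theorem 4.** There are constants $x\in(0,1/16)$ and $\lambda>1$ with the following property. Given $G$, $k$ and a connected vertex cover $Z$ with $2\le|Z|\le k+2$, one can enumerate simple instances whose solution sets partition the solutions of $(G,k)$, such that for every $\gamma\in[3/2,2]$,
$$\sum_{\text{instances}}\gamma^{\tau}\lambda^{b}\ \le\ 16\,\bigl(2-x(2-\gamma)\bigr)^k. \tag{1}$$
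The enumeration is deterministic, uses polynomial space, and takes time $(2-x/2)^kk^{O(1)}(n+m)$.

## 3. Proof of Theorem 4

### 3.1 Constants

Set
$$p=2^{-421},\qquad \Delta=8/p,\qquad L=\Delta+21,\qquad \theta=1-2^{-21},\qquad \lambda=(1-8x)^{-2}.$$
Choose $x\in(0,1/16)$ small enough that
$$(1-x)^{20}+\lambda\le2-3x, \tag{2}$$
$$p\lambda^{-\Delta/4}+(1-p)\lambda^{3/2}\le1, \tag{3}$$
$$\lambda^{3L/2}\bigl(1-(1-\theta)p^L\bigr)\le1, \tag{4}$$
$$\theta(1+2^{-19})\ge\lambda,\qquad \theta(2-8x)\ge\tfrac53\lambda. \tag{5}$$

Such an $x$ exists. Inequalities (4) and (5) are strict at $x=0$. Inequality (2) is an equality at $x=0$, where its two sides have derivatives $-4$ and $-3$. Inequality (3) is an equality at $\lambda=1$, where its left side has derivative $-2+\frac32(1-p)<0$ in $\lambda$.

Fix $\gamma\in[3/2,2]$ and put $\rho=2-x(2-\gamma)$. The algorithm will not depend on $\gamma$. We have
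$$\rho\ge2-x,\qquad \rho\ge\gamma\ge\lambda,\qquad \rho^2\ge\rho+\gamma. \tag{6}$$
The last inequality holds because $\rho^2-\rho\ge2-3x(2-\gamma)\ge\gamma$.

### 3.2 An estimate for trees

Fix a spanning tree $T$ of $G[Z]$, and let $d(u)\ge1$ be the degree of $u$ in $T$. Call $u$ *heavy* if $d(u)>20$. Define
$$\omega_u=\gamma^{d(u)-1}\lambda^{e(u)},\qquad
e(u)=\begin{cases}-1/2&\text{if }d(u)=1,\\ 0&\text{if }2\le d(u)\le20,\\ 1&\text{if }d(u)>20.\end{cases}$$
In particular, a leaf has $\omega_u=1-8x$, and always $\omega_u\ge1/2$. For $U\subseteq Z$ let
$$\Xi(U)=\sum_{\substack{J\subseteq U\\ J\text{ independent in }T}}\ \prod_{u\in J}\omega_u .$$

**Lemma 5.** $\Xi(Z)\le2\rho^{|Z|}$.

*Proof.* Root $T$ anywhere, and let $Z_u$ be the vertex set of the subtree at $u$. Put
$$\alpha_u=\Xi(Z_u)/\rho^{|Z_u|},\qquad \beta_u=\Xi(Z_u\setminus\{u\})/\rho^{|Z_u|}.$$
A non-root vertex $u$ has $d(u)-1$ children. With products taken over these children $v$,
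$$\rho\beta_u=\prod_v\alpha_v,\qquad \rho\alpha_u=\prod_v\alpha_v+\lambda^{e(u)}\prod_v(\gamma\beta_v).$$
We show by induction that every non-root $u$ satisfies
$$\alpha_u\le1-x,\qquad \gamma\beta_u\le1,\qquad \alpha_u+\gamma\beta_u\le\rho(1-x).$$
Note that $2-3x\le\rho(1-x)$ by (6).

If $u$ is a leaf, then $\alpha_u=(2-8x)/\rho\le1-3x$ and $\gamma\beta_u=\gamma/\rho\le1$. All three claims follow.

Suppose $u$ has a child $v$. If $u$ is not heavy, then
$$\rho\alpha_u\le\alpha_v+\gamma\beta_v\le\rho(1-x).$$
If $u$ is heavy, it has at least 20 children, and (2) gives
$$\rho\alpha_u\le(1-x)^{20}+\lambda\le\rho(1-x).$$
In both cases $\alpha_u\le1-x$ and $\gamma\beta_u\le(\gamma/\rho)(1-x)$. The third claim follows from $1+\gamma/\rho\le\rho$.

The root $u$ has $d(u)$ children and $\omega_u\le\lambda\gamma^{d(u)}$. Hence $\rho\alpha_u\le1+\lambda$, so $\alpha_u\le2$. ∎

### 3.3 States and decisions

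Let $Y=V\setminus Z$. This set is independent, and each of its vertices has a neighbor in $Z$.

A *state* is a pair $\sigma=(P,Q)$ of disjoint subsets of $Z$ such that every $T$-neighbor of a vertex of $Q$ lies in $P$. It represents the solutions that contain $P$ and avoid $Q$. The vertices of $U=Z\setminus(P\cup Q)$ are *undecided*.

A vertex of $Y$ is *forced* if it has a neighbor in $Q$, and *open* otherwise. A forced vertex with no neighbor in $P$ is an *orphan*. Let $F$ consist of $P$ and the forced vertices, and let $b=k-|F|$. Every represented solution contains $F$.

A state is *dead* if $G[Q]$ has an edge, or if $N(y)\subseteq Q$ for some $y\in Y$. A dead state represents no solution. In the first case an edge would be uncovered. In the second case $y$ would be an isolated vertex of the solution, which must also contain a vertex of $Z$ because $T$ has an edge.

An undecided vertex $u$ is *settled* if all of the following hold:

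1. $u$ is not heavy, and all its neighbors in $Z$ lie in $P$;
2. $u$ is adjacent to no orphan;
3. either $u$ has no open neighbor, or $d(u)=1$ and $u$ has exactly one open neighbor $y$, which satisfies $N(y)\subseteq P\cup\{u\}$.

The other undecided vertices are *active*. A *decision* takes an active vertex $u$ and either

- puts $u$ *in*, producing $(P\cup\{u\},Q)$, or
- puts $u$ *out*, producing $(P\cup N_T(u),Q\cup\{u\})$.

The two resulting states partition the represented solutions.

A settled vertex $u$ stays settled under every decision. Indeed, it has no undecided neighbor, so it stays undecided. Its forced neighbors already have neighbors in $P$. Its open neighbor, if there is one, has no undecided neighbor other than $u$, and so stays open.

### 3.4 The potential

For a state with $o$ orphans and $s$ settled vertices, define
$$\Psi(\sigma)=\gamma^{\sum_{u\in Q}(d(u)-1)}\cdot\lambda^{\,b-|U|+o/4}\cdot\theta^{\,s}\cdot\Xi(U).$$
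By Lemma 5 and $\lambda\le\rho\le2$, the initial state satisfies
$$\Psi(\emptyset,\emptyset)\le2\lambda^{k-|Z|}\rho^{|Z|}\le2\lambda^{-2}\rho^{k+2}\le8\rho^k. \tag{7}$$

For an active vertex $u$, put
$$\pi_{\rm in}=\frac{\Xi(U\setminus\{u\})}{\Xi(U)},\qquad
\pi_{\rm out}=\frac{\omega_u\,\Xi(U\setminus N_T[u])}{\Xi(U)}.$$
These numbers sum to 1. We call them the *probabilities* of the two decisions.

Deleting a vertex $v$ divides $\Xi$ by at most $1+\omega_v$, which is at most $2^{20}$ if $v$ is not heavy. Also $|N_T[u]|\le21$ if $u$ is not heavy. Therefore
$$\pi_{\rm in},\ \pi_{\rm out}\ge p\qquad\text{if no undecided vertex is heavy.} \tag{8}$$

Suppose $u$ has $r$ open neighbors and $h$ orphan neighbors. Putting $u$ in preserves $b-|U|$ and decreases $o$ by $h$. Putting $u$ out increases $b-|U|$ by $1-r$ and creates some number $r'\le r$ of new orphans. Since $s$ never decreases,
$$\frac{\Psi(\sigma_{\rm in})}{\Psi(\sigma)}\le\pi_{\rm in}\lambda^{-h/4},\qquad
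\frac{\Psi(\sigma_{\rm out})}{\Psi(\sigma)}\le\pi_{\rm out}\lambda^{\,1-e(u)-r+r'/4}. \tag{9}$$
Both exponents are at most $3/2$. If a decision increases $s$, its bound improves by a further factor $\theta$.

### 3.5 Branching rules

We build a search tree from $(\emptyset,\emptyset)$, discarding every state that is dead or has $b<0$. In a state with an active vertex we apply the first applicable rule among the four below. To *branch on* $u$ is to create the two states obtained by deciding $u$.

For each rule we check the following property:

> The retained children have total potential at most that of their parent. $\quad(*)$

**Rule 1.** If an undecided vertex is heavy or has at least two open neighbors, branch on it.

Such a vertex $u$ is active. The second exponent in (9) is at most $1-e(u)-3r/4$. This is nonpositive if $e(u)=1$ or $r\ge2$, so $(*)$ holds.

**Rule 2.** If an undecided vertex is adjacent to at least $\Delta$ orphans, branch on it.

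Again the vertex is active. Since Rule 1 does not apply, (8) holds. By (9), the potential is multiplied by at most
$$\pi_{\rm in}\lambda^{-\Delta/4}+(1-\pi_{\rm in})\lambda^{3/2}\le p\lambda^{-\Delta/4}+(1-p)\lambda^{3/2},$$
which is at most 1 by (3).

**Rule 3.** If an active vertex $u$ has $d(u)\ge2$ and an open neighbor, and putting $u$ out creates no new orphan, branch on it.

Here $e(u)=0$, $r=1$ and $r'=0$, so $(*)$ follows from (9).

A *saving sequence* is a sequence of at most $L$ decisions that ends in a dead state or increases the number of settled vertices.

**Lemma 6.** If a state has an active vertex and Rules 1–3 do not apply, then a saving sequence exists and can be found in time $k^{O(1)}(n+m)$.

*Proof.* Every undecided vertex is non-heavy, has at most one open neighbor, and is adjacent to fewer than $\Delta$ orphans.

If an undecided vertex has a neighbor in $Q$, it is active, and putting it out gives a dead state. If two undecided vertices are joined by an edge outside $T$, we can put them out one after the other, again reaching a dead state. So we may assume:

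> Every neighbor in $Z$ of an undecided vertex lies in $P$ or is a $T$-neighbor of it. $\quad(\dagger)$

Call an undecided vertex $v$ *ready* if it has no open neighbor, or if $d(v)=1$ and its open neighbor $y$ satisfies $N(y)\subseteq P\cup N_T[v]$.

*Claim.* If a currently active vertex $v$ is undecided and ready after at most one decision, then a saving sequence exists.

After that decision, $v$ is adjacent to at most $\Delta$ orphans, because it had at most one open neighbor. Continue as follows.

First put in every undecided $T$-neighbor of $v$. There are at most 20 of them, and each is active because $v$ is undecided. No $T$-neighbor of an undecided vertex lies in $Q$, so by $(\dagger)$ all neighbors of $v$ in $Z$ now lie in $P$.

Then, while $v$ is adjacent to an orphan $z$, do one of the following.

- If $z$ has an undecided neighbor other than $v$, put that neighbor in. It is active because it is adjacent to an orphan. Afterwards $z$ is no longer an orphan.
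- Otherwise $N(z)\subseteq Q\cup\{v\}$. Put the active vertex $v$ out and stop, since the state is dead.

Putting vertices in creates no orphans and does not change the set of open vertices. So after at most $1+20+\Delta=L$ decisions, the state is dead or $v$ is settled. This proves the claim.

Now take any active vertex $u$. If $u$ is ready, apply the claim. Otherwise $u$ has a unique open neighbor $y$.

Suppose that $y$ has an undecided neighbor $v\notin N_T[u]$. Then $v$ is active, since its open neighbor $y$ has the second undecided neighbor $u$. Putting $u$ out leaves $v$ undecided and without open neighbors, so the claim applies to $v$.

Otherwise $N(y)\subseteq P\cup N_T[u]$. Since $u$ is not ready, $d(u)\ge2$. Since Rule 3 does not apply, putting $u$ out makes $y$ an orphan. But after this decision all neighbors of $y$ other than $u$ lie in $P$. Hence $N(y)=\{u\}$, and putting $u$ out gives a dead state.

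Each step of this construction takes time $k^{O(1)}(n+m)$. ∎

**Rule 4.** Take a saving sequence $D_1,\dots,D_j$. For each $i\le j$, create a child by making $D_1,\dots,D_{i-1}$ and then the opposite of $D_i$. Create one last child by making all of $D_1,\dots,D_j$.

These children partition the represented solutions. Give each child the product $\pi$ of the probabilities of its decisions. These products sum to 1, and the last child has $\pi\ge p^L$ by (8).

By (9), each child has potential at most $\pi\lambda^{3L/2}\Psi(\sigma)$. The last child is either discarded or gains a further factor $\theta$. The retained children therefore have total potential at most
$$\lambda^{3L/2}\bigl(1-(1-\theta)p^L\bigr)\Psi(\sigma),$$
and (4) gives $(*)$.

### 3.6 Final states

Consider a retained state with no active vertex. It has no orphans: an orphan in a non-dead state has an undecided neighbor, and that neighbor would be active.

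All vertices of $U$ are settled, so $Q\cup U$ is independent in $G$. Hence $P\ne\emptyset$ and $(F,Q)$ is an instance. It has the same solutions as the state.

The residual graph $H$ consists of $U$ and the open vertices. Its edges form a matching, and each has the form $uy$ with $u\in U$ and $d(u)=1$. Every vertex of $U$, and every isolated vertex of $H$, has a neighbor in $F$.

Every forced vertex has a neighbor in $P$, so $\tau$ is at most the number of components of the forest $T[P]$. Counting its vertices and edges gives
$$\tau\le1+\sum_{u\in Q\cup U}(d(u)-1). \tag{10}$$

Moreover $\theta^s\,\Xi(U)=\prod_{u\in U}\theta(1+\omega_u)$. By (5),
$$\theta(1+\omega_u)\ge\begin{cases}\frac53\lambda&\text{if }d(u)=1,\\[2pt] \lambda\gamma^{d(u)-1}&\text{if }2\le d(u)\le20.\end{cases}$$
Together with (10), this shows that
$$\Phi(F,Q):=\gamma^\tau\lambda^b(5/3)^{|E(H)|}\le\gamma\,\Psi(\sigma). \tag{11}$$

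To make the instance simple, apply the following steps exhaustively to the edges $uy$ of $H$, where $u\in Z$. Discard any instance with $b<0$.

- If $y$ has no neighbor in $F$, add $u$ to $F$. No solution is lost, since without $u$ the vertex $y$ would be isolated in the solution. The value of $\Phi$ decreases.
- Otherwise, if $u$ is adjacent to at least two terminals, split into $(F\cup\{u\},Q)$ and $(F\cup\{y\},Q\cup\{u\})$. These partition the solutions. The first has at most $\tau-1$ terminals and the second at most $\tau$. Each has one fewer residual edge. The total of $\Phi$ is thus multiplied by at most $\frac35(1+1/\gamma)\le1$.

We output the resulting simple instances. By $(*)$, (7) and (11),
$$\sum\gamma^\tau\lambda^b\le\gamma\cdot8\rho^k\le16\rho^k,$$
which is (1).

### 3.7 Running time

The forest $T[U]$ has an independent set of size at least $|U|/2$. Since every $\omega_u\ge1/2$,
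$$\Xi(U)\ge(3/2)^{|U|/2}\ge(\lambda/\theta)^{|U|},$$
where the second inequality uses (5). Hence every retained state has $\Psi\ge1$. Every retained instance also has $\Phi\ge1$.

Take $\gamma=3/2$. Then each level of the whole search tree has at most $16(2-x/2)^k$ retained nodes. Every step decides a vertex of $Z$, so there are $O(k)$ levels. Each node is processed in time $k^{O(1)}(n+m)$, and a depth-first traversal uses polynomial space. This proves Theorem 4. ∎

## 4. Solving a simple instance

We adapt the subset dynamic program of [4], Nederlof's branching walks [16], and fast subset convolution [2]. The last of these computes $A\mapsto\sum_{B\subseteq A}f(B)g(A\setminus B)$ on all subsets of a $\tau$-element set with $O(\tau^22^\tau)$ ring operations.

**Lemma 7.** For a simple instance, the following can be done deterministically.

1. Count the solutions and find one of minimum weight in time $n^bk^{O(1)}(n+m)$ and polynomial space.
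2. Count the solutions and find one of minimum real weight in time $2^\tau k^{O(1)}(n+m)$.
3. For polynomially bounded positive integer weights, find a minimum-weight solution in time $2^\tau n^{O(1)}$ and polynomial space.

*Proof.* Since $|V(H)|\le n-1$, at most $n^b$ subsets of $V(H)$ have size at most $b$. Testing all of them proves part 1.

**Reformulation.** Let $\mathcal C$ be the set of terminals, and fix $t_0\in\mathcal C$. Give each component of $H$ a *default* and some *options*.

- An isolated vertex $v$ has default $\emptyset$ and option $\{v\}$.
- An edge $uy$, where $u$ is adjacent to exactly one terminal, has default $\{u\}$ and options $\{y\}$ and $\{u,y\}$.

For an option $a$, let $\Gamma(a)\neq\emptyset$ be the set of terminals adjacent to it. Let $\ell(a)\in\{0,1\}$ and $\bar w(a)$ be its size and weight minus those of the default. Put $b'=b-|E(H)|$. If $b'<0$, there is no solution.

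A *selection* contains at most one option from each component of $H$. It determines a vertex cover, consisting of $F$, the selected options, and the defaults of the other components. Defaults do not join distinct terminals. So solutions correspond bijectively to selections with $\sum\ell(a)\le b'$ whose sets $\Gamma(a)$ form a connected hypergraph on the vertex set $\mathcal C$.

**Counting.** Work in $\mathbb Z[\xi]/(\xi^{b'+1})$. For $A\subseteq\mathcal C$, the generating polynomial of the selections with every $\Gamma(a)\subseteq A$ is
$$g(A)=\prod_{K\text{ component of }H}\Bigl(1+\sum_{\substack{a\text{ option of }K\\ \Gamma(a)\subseteq A}}\xi^{\ell(a)}\Bigr).$$
For $A\ni t_0$, let $f(A)$ be the generating polynomial of those whose hypergraph on $A$ is connected. Splitting off the component of $t_0$ gives
$$g(A)=\sum_{t_0\in B\subseteq A}f(B)\,g(A\setminus B).$$
Here selections inside $B$ and inside $A\setminus B$ are always compatible, because two options of the same component share a terminal.

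For $j=1,\dots,\tau$, one subset convolution determines $f$ on all sets of size $j$ from its values on smaller sets. The answer is the sum of the coefficients of $f(\mathcal C)$.

**Removing negative costs.** Suppose a residual edge $uy$ has $w(y)\le w(u)$. In a solution that avoids $y$, we may replace $u$ by $y$. So for optimization we may move $y$ into $F$. This does not increase $\tau$. It keeps the instance simple unless the budget becomes negative, in which case there is no solution.

After doing this exhaustively, all $\bar w(a)$ are nonnegative. We may then allow arbitrary families of options: if both $\{y\}$ and $\{u,y\}$ are chosen, the first can be dropped.

**Real weights.** Start with $D(\{t_0\},0)=0$ and all other entries infinite. Process the sets $A\subseteq\mathcal C$ by increasing size. For each $j$ and each option $a$ such that $\Gamma(a)$ meets $A$ but is not contained in it, update
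$$D\bigl(A\cup\Gamma(a),\,j+\ell(a)\bigr)\ \text{ with the candidate value }\ D(A,j)+\bar w(a).$$
Every sequence of updates reaching $\mathcal C$ gives a connected family. Conversely, every connected family has a subfamily that can be ordered in this way. So the optimum extra weight is $\min_{j\le b'}D(\mathcal C,j)$, and backtracking recovers a solution. This completes part 2.

**Polynomial space.** Form the bipartite graph that joins each option $a$ to the terminals in $\Gamma(a)$. Give terminals $\ell=\bar w=0$. A *branching walk* from $v$ is an ordered rooted tree together with a homomorphism to this graph that maps the root to $v$. Its monomial is $\xi^{\sum\ell}\zeta^{\sum\bar w}$, with the sums taken over all tree nodes.

Fix $A\subseteq\mathcal C\setminus\{t_0\}$. For $v\notin A$, let $W^A_{v,i}$ be the sum of the monomials of the $i$-node branching walks from $v$ that avoid $A$. Removing the first subtree of the root gives
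$$W^A_{v,1}=\xi^{\ell(v)}\zeta^{\bar w(v)},\qquad
W^A_{v,i}=\sum_{v'\in N(v)\setminus A}\ \sum_{j=1}^{i-1}W^A_{v',j}\,W^A_{v,i-j}.$$
These polynomials are computable in polynomial time for $i\le2\tau$. By inclusion–exclusion,
$$\sum_{A}(-1)^{|A|}\sum_{i\le2\tau}W^A_{t_0,i}$$
enumerates the branching walks from $t_0$ with at most $2\tau$ nodes that visit every terminal.

Each such walk gives a connected family of no larger size or weight. Conversely, an inclusion-minimal connected family has fewer than $\tau$ options, and so gives such a walk with the same size and weight. The optimum extra weight is therefore the least $\zeta$-degree of a monomial of $\xi$-degree at most $b'$.

To recover a solution, delete options one at a time whenever this leaves the optimum unchanged. The remaining options form an optimal family. This proves part 3. ∎

## 5. Proof of Theorem 1

Suppose first that we are given a connected vertex cover $Z$ with $2\le|Z|\le k+2$. Define $\delta>0$ by $2^{1-\delta}=2-x/2$, and put
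$$b_0=\frac{\delta k}{2\log n}.$$
Enumerate the instances of Theorem 4. This takes time $2^{(1-\delta)k}k^{O(1)}(n+m)$.

Solve the instances with $b\le b_0$ by Lemma 7(1). By (1) with $\gamma=3/2$, there are at most $16\cdot2^{(1-\delta)k}$ instances. Hence
$$\sum_{b\le b_0}n^b\le16\cdot2^{(1-\delta/2)k}.$$

Solve the other instances by Lemma 7(2) or 7(3). By (1) with $\gamma=2$,
$$\sum_{b>b_0}2^\tau\le\lambda^{-b_0}\sum2^\tau\lambda^b\le16\cdot2^{k-ck/\log n},\qquad c=\tfrac\delta2\log\lambda .$$
Since $c\le\delta/2$, this bound dominates the previous two.

The instances partition the solutions, so we add their counts or take the best of their optima. This gives the stated time bounds. Processing the instances one at a time gives the space bound.

It remains to find $Z$. We use iterative compression as in [4]. The non-leaf vertices of a depth-first search tree form a connected vertex cover $D$, of size at most twice that of a minimum vertex cover [19]. If $|D|>2k$, there is no solution.

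Otherwise contract the edges of a spanning tree of $G[D]$ one at a time, obtaining $G=G_0,G_1,\dots,G_r$ with $r<2k$. The graph $G_r$ is a star with at least one edge, so it has a connected vertex cover of size 2.

For $i=r,\dots,1$, run the algorithm above on $G_i$ with unit weights and the current cover. If $G_i$ has no solution, neither does $G$, because contraction maps solutions to solutions. Otherwise let $X$ be a solution, and let $z$ be the vertex of $G_i$ obtained by contracting the edge $uv$ of $G_{i-1}$. Since $X\cup\{z\}$ is a connected vertex cover of $G_i$, the set $(X\setminus\{z\})\cup\{u,v\}$ is a connected vertex cover of $G_{i-1}$. Its size is between 2 and $k+2$.

So fewer than $2k$ calls, on graphs no larger than $G$, produce $Z$ or show that there is no solution. ∎

## 6. Proof of Theorem 3

**(c)⇒(a).** Suppose Steiner Tree is solvable in time $\gamma^\tau n^{O(1)}$. We may assume $3/2\le\gamma<2$.

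Consider a simple instance with unit weights. The exchange step in Lemma 7 removes every residual edge. Contract each terminal of $G-Q$ to a single vertex. With $\tau$ and $b$ updated accordingly, the instance has a solution exactly when these vertices have a Steiner tree with at most $\tau+b-1$ edges. Such a tree can be found from the decision algorithm by deleting vertices one at a time.

By (1), all instances of Theorem 4 are solved in total time $(2-x(2-\gamma))^kn^{O(1)}$. This bound also covers their enumeration. Iterative compression, as in Section 5, gives (a).

**(a)⇒(b).** We follow the reductions of [5]. Consider a Set Cover instance with $N\ge1$ and budget $t\le N$, and fix an integer $q$. Add fewer than $q$ new elements, each in its own singleton set, and raise $t$ accordingly, so that $q$ divides $t$. Now $N$ and $t$ denote the new values. Replace the family by all unions of at most $q$ of its sets, and the budget by $t/q$. The answer is unchanged.

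Take the element–set incidence graph and add a hub adjacent to all set vertices. Attach a pendant vertex to the hub and to each element.

Every connected vertex cover contains the hub and all elements, and its set vertices cover the universe. Conversely, a set cover together with the hub and the elements is a connected vertex cover. So we may take
$$k=N+1+t/q\le(1+1/q)N+1.$$
Choosing $q$ with $(2-\varepsilon)^{1+1/q}<2$ proves (b).

**(b)⇒(c).** We split the tree at a constant number of guessed vertices, an idea used in [10, 13]. Let $R$ be the set of $\tau\ge1$ terminals and let $t\le n$ be the edge budget. Fix an integer $r$ and put $h=\lceil\tau/r\rceil$.

A *scheme* is a list $(\Pi_1,t_1),\dots,(\Pi_j,t_j)$ with $j\le r+1$ such that:

- the $\Pi_i$ are nonempty vertex sets forming a connected hypergraph on at most $r+1$ vertices;
- the $t_i$ are nonnegative integers with $\sum t_i\le t$.

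For fixed $r$ there are $n^{O(r)}$ schemes.

For each scheme, build a Set Cover instance with universe $R\sqcup\{1,\dots,j\}$ and budget $j$. Include the set $A\cup\{i\}$ whenever $A\subseteq R$, $|A|\le2h$, and some tree with at most $t_i$ edges contains $A\cup\Pi_i$. The Dreyfus–Wagner algorithm [8] tests this in time $3^{2h+r+1}n^{O(1)}$.

A cover by $j$ sets uses exactly one set for each index $i$. The union of the corresponding trees is connected, contains $R$, and has at most $t$ edges.

Conversely, take a Steiner tree with at most $t$ edges and root it. While the current tree contains at least $h$ unassigned terminals, do the following.

1. Choose a deepest vertex $v$ whose subtree contains at least $h$ of them.
2. Starting from $\{v\}$, add child subtrees of $v$ until the resulting piece contains at least $h$ unassigned terminals. It then contains at most $2h$.
3. Assign these terminals to the piece. Delete the piece except for $v$, which we call its *top*.

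This happens at most $r$ times. The remaining tree is the last piece. It receives the remaining terminals, and its top is the root.

Let $\Pi_i$ be the set of tops lying in piece $i$, and let $t_i$ be the number of its edges. The top of every piece but the last also lies in a later piece, so the $\Pi_i$ form a connected hypergraph. We obtain a scheme, and the assigned terminals give a cover for it.

Each Set Cover instance has at most $(r+1)\sum_{i\le2h}\binom\tau i$ sets. The total time is therefore
$$(2-\varepsilon)^\tau\,2^{O(\tau\log r/r)}\,n^{O(r)},$$
where the constant in the middle exponent does not depend on $r$. A sufficiently large constant $r$ proves (c). ∎

All three reductions are deterministic. By the usual amplification, Theorem 3 also holds for bounded-error randomized algorithms.

**Remark.** With $q=1$, the second reduction turns Set Cover with budget $t\le\sqrt N$ into Connected Vertex Cover with $k\le N+\sqrt N+1$. So improving Corollary 2 to $2^{k-\omega(\sqrt k)}n^{O(1)}$ would solve all such Set Cover instances in time $2^{N-\omega(\sqrt N)}(N+M)^{O(1)}$. We know of no such algorithm.
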